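# The Depth of Interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** The space of the interaction abstract machine (IAM) was long conjectured to be a reasonable cost model for the λ-calculus. Accattoli, Dal Lago, and Vanoni measured this space exactly with tree types, and showed that the usual encoding of Turing machines cannot prove the conjecture. Other encodings were not ruled out.

We determine, up to a logarithmic factor, what the IAM computes in a given space under any encoding. Counting one unit per pointer, IAM space $S$ simulates alternating *time* $S$ and is simulated in alternating time $S\log S$. The same analysis shows that the conjecture is false for the measure of Accattoli, Dal Lago, and Vanoni. A polynomial overhead is nevertheless achievable, so that polynomial IAM space is exactly PSPACE. With constant-size pointers, the conjecture follows from $\mathsf L=\mathsf{ALOGTIME}$, and it implies that $\mathsf L$ has formulas of depth $O(\log n\log\log n)$.

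## I. Introduction

A notion of space for a programming language is *reasonable* when it agrees, up to a constant factor, with the space of Turing machines. For the λ-calculus the difficult half is to simulate Turing machines without wasting memory, especially when the work space is smaller than the input.

*Interaction and Space.* The IAM [14, 17] comes from Girard's geometry of interaction. It moves a token over a fixed term, and recomputes what other machines store. Related mechanisms capture logarithmic space for suitably designed calculi [12, 18]. This suggested that the size of the token might be a reasonable cost model for the λ-calculus itself.

*Tree Types and the Conjecture.* Accattoli, Dal Lago, and Vanoni [1] proved that the IAM space of a terminating term is the weight of its tree type derivation. They deduced that Turing's fixed-point operator takes space at least linear in the number of its unfoldings. The standard simulation of Turing machines therefore pays in space for their time.

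*Later Developments.* The same authors obtained a reasonable, logarithmic-space-sensitive model from a variant of Krivine's machine [4]. They describe the IAM conjecture there as essentially refuted, on the ground that other encodings could hardly avoid fixed points. Balabonski [5] gives a machine-independent space measure, and Catozi, Dal Lago, and Vanoni [8] study the time of variants of the IAM. We know of no earlier result covering all encodings, and of no simulation of Turing machines on the IAM for the pure λ-calculus with polynomial space overhead.

### A. Contributions of the Paper

*Space Is Parallel Time.* Let $\mathsf{IAM}(S)$ be the class of languages decided with tokens of $O(S)$ symbols, the encoding of inputs being free. Our main theorem is
$$\mathsf{ATIME}(S)\ \subseteq\ \mathsf{IAM}(S)\ \subseteq\ \mathsf{ATIME}(S\log S)\qquad(S\ge\log n).$$
By the exact bounds of [1], it also describes the expressive power of tree type derivations of bounded weight.

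*The Conjecture.* In [1] a pointer into a term $t$ costs $\log|t|$. For this measure we refute the conjecture unconditionally, for every encoding. If pointers cost one unit, Turing machines are simulated with quadratic overhead. Up to logarithmic factors, lowering that exponent is equivalent to improving the classical simulation of space by parallel time [7, 10].

*Tokens Are Pebbles.* We read an IAM run as a play of Bennett's reversible pebble game [6], played on the steps of the pointer abstract machine of Danos, Herbelin, and Regnier [13]. The correspondence between these two machines is known [3, 13, 14]. Chan [9] proved that reversible pebblings can be turned into strategies for the two-player game of Dymond and Tompa [15], and our strategy is a variant of his argument. The additional difficulty here is that the pebbled graph is exponentially large and is itself produced by the computation. Its vertices must be named with few bits, and its edges must be verified.

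*What Is Left.* We do not remove the factor $\log S$, and we do not decide the conjecture for unit-cost pointers. A negative answer would separate $\mathsf L$ from $\mathsf{ALOGTIME}$.

*Proofs.* All proofs are in the Appendix.

## II. The Interaction Abstract Machine and Its Space

We use the λIAM of [1, 2], which implements weak head reduction on a closed term $t$.

*States.* A state consists of a node of the syntax tree of $t$, a direction $\downarrow$ or $\uparrow$, a *log* $L$, and a *tape* $T$. A log is a list of logged positions. A tape is a list of logged positions and *bullets* $\bullet$. A *logged position* $(x,L')$ is a pointer to a variable occurrence $x$, together with a log that has one entry for each argument containing $x$ but not its binder.

*Transitions.* Four transitions are listed below.

| Source | Target |
|---|---|
| $\downarrow$ at $r\,r'$, with $(L,\ T)$ | $\downarrow$ at $r$, with $(L,\ \bullet\cdot T)$ |
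| $\downarrow$ at $\lambda x.r$, with $(L,\ \bullet\cdot T)$ | $\downarrow$ at $r$, with $(L,\ T)$ |
| $\downarrow$ at $x$, with $(L'\cdot L,\ T)$ | $\uparrow$ at the binder of $x$, with $(L,\ (x,L')\cdot T)$ |
| $\uparrow$ at $r$ in $r\,r'$, with $(L,\ l\cdot T)$ | $\downarrow$ at $r'$, with $(l\cdot L,\ T)$ |

The other four are obtained by exchanging source and target and flipping both directions. The machine is deterministic, and every run can be reversed. It starts $\downarrow$ at the root with empty log and tape. A *complete* run ends $\downarrow$ at an abstraction with empty tape, and this abstraction is its *result*.

*Space Consumption.* The size of a state is its number of bullets plus $\mathsf X$ times its number of pointers, nested ones included. The space of a run is the maximum size of its states. The measure of [1] takes $\mathsf X=\log|t|$, and we call *unit space* the case $\mathsf X=1$. We write $k(t)$ and $b(t)$ for the maximum numbers of pointers and of bullets along the complete run.

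*Encodings and Programs.* An *encoding* maps binary words $w$ of length $n$ to closed terms $\overline w$ with $n\le|\overline w|\le n^{O(1)}$. It must not hide any real computation. We require that nodes have identifiers of $O(\log n)$ bits, and that the syntax can be inspected in alternating time $O(\log n)$, given $w$. Inspecting means checking the kind, children, and binder of a node, and the data on boxes defined in Section III. These relations reduce to matching and counting parentheses. The requirement thus holds whenever the text of $\overline w$ is computable in $\mathsf{ALOGTIME}$, as it is for Scott or Church strings.

Put $\mathsf{tt}=\lambda x.\lambda y.x$ and $\mathsf{ff}=\lambda x.\lambda y.y$. A closed term $t_0$, the *program*, decides a language if the result of $t_0\,\overline w$ is $\mathsf{tt}$ on its members and $\mathsf{ff}$ on the other words. The class $\mathsf{IAM}(S)$ consists of the languages decided in unit space $O(S(n))$ by some program under some encoding.

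*Complexity Classes.* Classes include a constant factor, and alternating machines have random access to their input. Bounds $S\ge\log n$ are *constructible*, meaning computable in alternating time $O(S)$. We write $\mathsf{ALOGTIME}=\mathsf{ATIME}(\log n)$; this is uniform $\mathsf{NC}^1$. We use the inclusions $\mathsf{ATIME}(S)\subseteq\mathsf{DSPACE}(S)\subseteq\mathsf{ATIME}(S^2)$ [10], and the fact that languages in $\mathsf{ATIME}(S)$ have formulas of depth $O(S)$ [19].

## III. The λIAM as a Pebble Game

*Boxes.* A *box* is the whole term or the argument of an application. Its *spine* is the path from its root, through function parts and bodies, to a variable, its *head*.

Along the spine, read applications as opening brackets and abstractions as closing ones. The unmatched symbols of a box $C$ are $p(C)$ abstractions, its *parameters*, followed by $q(C)$ applications. The arguments of the latter are its *actual arguments*. Both are numbered from the root.

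For $j\ge1$, let $\mathrm{op}_j(C)$ be the $j$-th actual argument. If the binder of the head of $C$ is matched, let $\mathrm{op}_0(C)$ be the argument of the matching application.

*The Head Machine.* This machine visits *copies* $0,1,2,\dots$ of boxes $c(0)=t,c(1),c(2),\dots$, and keeps a stack, initially empty. Let $h(v)$ be the height of the stack when copy $v$ is reached.

- If $h(v)<p(c(v))$, the machine halts. Its result is the abstraction of parameter $h(v)+1$. We then write $N=v$ and set $m(N)=0$.
- Otherwise it pops $p(c(v))$ entries and binds the $i$-th popped entry to the $i$-th parameter. This leaves a stack of height $m(v)$. It then pushes the entries $(v,1),\dots,(v,q(c(v)))$.

Each copy $v\ge1$ comes with an earlier copy $s_v$. The *scope* $v,s_v,s_{s_v},\dots,0$ of $v$ lists one copy of each box containing $c(v)$. To define copy $v$, let $u_v$ be the copy in the scope of $v-1$ whose spine carries the binder of the head of $c(v-1)$.

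- If this binder is matched, put $c(v)=\mathrm{op}_0(c(v-1))$, $s_v=u_v$, and $j_v=0$.
- If it is a parameter, bound in $u_v$ to the entry $(a,j)$, put $c(v)=\mathrm{op}_j(c(a))$, $s_v=a$, and $j_v=j$. Here $s_v<u_v$.

*Logs as Sets of Copies.* Put $L_0=\epsilon$. For $v\ge1$, write $L_{v-1}=L'\cdot L_{u_v}$, let $x$ be the head of $c(v-1)$, and put
$$l_v=(x,L'),\qquad L_v=l_v\cdot L_{s_v}.$$
Let $B_v$ and $P_v$ be the sets of indices $a$ for which $l_a$ occurs, at any depth, in $l_v$ and in $L_v$ respectively.

We define a sequence of sets $\Pi_v$ that leads from $P_{v-1}$ to $P_v$. It first adds $v$. It then goes backwards through $\Pi_{u_v},\Pi_{u_v-1},\dots,\Pi_{s_v+1}$, with $B_v$ added to every set. Let $\Pi$ be the concatenation of $\Pi_1,\dots,\Pi_N$.

**Proposition III.1 (Runs are pebblings).** *The λIAM has a complete run on $t$ if and only if the head machine halts, and their results coincide. In that case:*

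1. *$\Pi$ leads from $\emptyset$ to $P_N$. Each step adds or removes one copy $v$, and both of its sets then contain $P_{v-1}$.*
2. *The largest set in $\Pi$ has $k(t)$ elements.*
3. *$h(v)\le b(t)$ for every $v$.*

*An Example.* On $(\lambda z.z)((\lambda x.xx)(\lambda y.y))$ we have $N=4$, and $(s_v,u_v)$ takes the values $(0,0),(1,1),(1,2),(1,1)$. The pebbling is
$$\emptyset,\ \{1\},\ \{1,2\},\ \{1,2,3\},\ \{1,3\},\ \{1,3,4\}.$$
So $k(t)=3$, in agreement with the weight $3\mathsf X$ found in [1].

*Naming Copies.* The index of a copy may need about $k(t)$ bits, which is too much to spend on each pebble. We use the stack to obtain names that share long prefixes. The *trail* of $v$ is
$$A(v)=\{a\le v : m(a)\le m(y)\text{ for all }y\in[a,v]\}.$$
The *name* $\nu(v)$ is the non-decreasing sequence of the numbers $m(a)$, for $a\in A(v)$ in increasing order. We write $\alpha\triangleleft m$ for the sequence $\alpha$ with its entries above $m$ deleted and with $m$ appended. Finally, put
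$$Y(X)=\{0\}\cup\bigcup_{v\in X}\{v-1,\ v,\ u_v,\ s_v\}.$$

**Lemma III.2 (Names).**

1. *Distinct copies have distinct names. The nonempty prefixes of $\nu(v)$ are the names of the copies in $A(v)$.*
2. *$\nu(v)=\nu(v-1)\triangleleft m(v)$.*
3. *When $v$ is reached, the stack entry at height $\ell$ is $(a,\ell-m(a))$, where $a$ is the last copy in $A(v-1)$ with $m(a)<\ell$.*
4. *If $X$ is a set of $\Pi$ and $y\in Y(X)$, then $A(y)\subseteq Y(X)$.*

By the last point, all the names attached to one state fit in a tree with at most $4k(t)+1$ nodes.

*Unit Space in Bits.* If spines have bounded length, as they do for the usual encodings, unit space is an actual number of bits.

**Lemma III.3 (Bounded spines).** *If every spine of $t$ has at most $\sigma$ nodes, then $b(t)\le\sigma(4k(t)+2)$. Moreover, every state of the run can be stored in $O(\sigma(k(t)+1))$ bits, by replacing pointers with paths in the syntax tree.*

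## IV. From Alternation to Interaction

Recursion costs the λIAM space proportional to its depth [1]. A *completed* call that returns a Boolean, however, leaves a single pointer behind. This suits alternating computations, which are shallow and return one bit.

*List Machines.* A list machine has control states $1,\dots,E$ and registers $z_1,\dots,z_d$, which hold binary trees with Boolean leaves. Each state carries one of the instructions in the table below. Projections are only applied to pairs, and conditionals only to Booleans.

Pairs are represented by $\langle r,r'\rangle=\lambda x.x\,r\,r'$. The input is $\overline w=I_1$, where
$$I_i=\langle\mathsf{tt},\langle w_i,\langle I_{2i},I_{2i+1}\rangle\rangle\rangle\quad(i\le n),\qquad I_i=\langle\mathsf{ff},\mathsf{ff}\rangle\quad(i>n).$$
This is an encoding with bounded spines. A node is identified by $i$ and by its position in the pattern for $I_i$.

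*The Program.* State $e$ is represented by $\hat e=\lambda x_1\dots\lambda x_E.x_e$, and its instruction by a term $D_e$.

| Instruction | $D_e$ |
|---|---|
| set $z_i$ to $\langle\beta,z_j\rangle$, $\mathrm{fst}\,z_j$, or $\mathrm{snd}\,z_j$, with $\beta$ a Boolean; go to $e'$ | $r\,\hat e'\,\vec z$, with $z_i$ replaced by $\langle\beta,z_j\rangle$, $z_j\,\mathsf{tt}$, or $z_j\,\mathsf{ff}$ |
| if $z_i$ then $e'$ else $e''$ | $z_i\,(r\,\hat e'\,\vec z)\,(r\,\hat e''\,\vec z)$ |
| $e'$ or $e''$ | $r\,\hat e'\,\vec z\ \mathsf{tt}\ (r\,\hat e''\,\vec z\ \mathsf{tt}\ \mathsf{ff})$ |
| $e'$ and $e''$ | $r\,\hat e'\,\vec z\ (r\,\hat e''\,\vec z\ \mathsf{tt}\ \mathsf{ff})\ \mathsf{ff}$ |
| accept, reject | $\mathsf{tt}$, $\mathsf{ff}$ |

The machine starts in state $1$, with the input in $z_1$. Its program is $t_M=\lambda x.\,\omega\,\omega\,G\,\hat1\,x\,\mathsf{ff}\cdots\mathsf{ff}$, with $d-1$ trailing occurrences of $\mathsf{ff}$, where
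$$G=\lambda r.\lambda e.\lambda\vec z.\,e\,D_1\cdots D_E,\qquad \omega=\lambda y.\lambda f.\,f\,(y\,y\,(\lambda x.f(f\,x))).$$
The fixed-point operator $\omega\,\omega$ composes its argument with itself at each round. This keeps the amortized cost of a recursive call constant.

**Theorem IV.1 (Simulating alternation).** *For every alternating Turing machine $M$ there is a program $t_M$ with the following property. If all branches of $M$ on $w$ halt within $\tau\ge1$ steps, then $t_M\,\overline w$ has unit space $O(\tau)$. Its result is $\mathsf{tt}$ if $M$ accepts $w$, and $\mathsf{ff}$ otherwise.*

## V. From Interaction to Alternation

We now verify the result of an arbitrary term by a short game, whose moves are claims about single pebbles.

*Records.* The *origin* of a copy $v\ge1$ is $o(v)=v-1$ if $j_v=0$, and $o(v)=s_v$ otherwise. In both cases $c(v)=\mathrm{op}_{j_v}(c(o(v)))$. The *record* of $v$ is
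$$R(v)=\big(\nu(v-1),\ h(v),\ \nu(o(v)),\ j_v\big).$$
A *claim* is either a tuple of this shape, true when it is the record of some copy, or an assertion that the result is $\mathsf{tt}$, or that it is $\mathsf{ff}$.

*Deductions.* Consider tuples $(\alpha_i,h_i,\beta_i,j_i)$ for $1\le i\le r$, where $r\ge0$. Starting from $C_0=t$, $h_0=0$, $m_0=-p(t)$, and $\nu_0=(0)$, put
$$C_i=\mathrm{op}_{j_i}(C_{i-1}),\qquad m_i=h_i-p(C_i),\qquad \nu_i=\alpha_i\triangleleft m_i.$$
The tuples form a *deduction* if every $C_i$ is defined, $m_i\ge0$ for $i<r$, and $\beta_i=\nu_{i-1}$ for $i\ge1$. Its conclusion is as follows.

- If $m_r<0$, the result is the abstraction of parameter $h_r+1$ of $C_r$.
- If $m_r\ge0$ and the binder of the head of $C_r$ is matched, the conclusion is $(\nu_r,\ m_r+q(C_r),\ \nu_r,\ 0)$.
- If $m_r\ge0$ and that binder is parameter $\pi$ of $C_i$, put $\ell=h_i-\pi+1$. Let $\beta$ be the longest prefix of $\alpha_i$ with entries below $\ell$, and let $\mu$ be its last entry. The conclusion is $(\nu_r,\ m_r+q(C_r),\ \beta,\ \ell-\mu)$.

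**Lemma V.1 (Soundness and completeness of deductions).** *A deduction from records has a true conclusion. Each $R(v)$ can be deduced from records of distinct copies in $P_{v-1}$, and the result from records of distinct copies in $P_N$.*

*The Game.* One claim is *disputed* at any time, initially a claim about the result. In each round Prover does one of two things.

- He offers a tuple. Refuter either *accepts* it or makes it the new disputed claim.
- He ends the game by presenting a deduction of the disputed claim from accepted tuples. He lists the premises and the integers that the deduction reads off the code, and he wins if the deduction is correct.

Names are kept in a table, whose first line is $(0)$. Prover adds a line by giving the number of an earlier line and one further entry. Numbers are written in self-delimiting binary. Prover loses if the play exceeds a *budget* of $g$ bits.

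**Theorem V.2 (Verifying interaction).** *Fix a program $t_0$ and an encoding, and let $t=t_0\,\overline w$.*

1. *Prover has no winning strategy for a false claim, whatever the budget.*
2. *If the run on $t$ is complete, he wins for the true result with budget $O\big((k(t)+1)\log(k(t)+b(t)+2)\big)$.*
3. *The game with budget $g\ge2$ can be decided in alternating time $O(g+\log g\cdot\log n)$. It can also be decided with $c\log n+O(g)$ bits of work space, where $c$ depends only on the encoding.*

No hypothesis is made on the shape of $t$. The deterministic bound contains no product $k(t)\log|t|$, so pointers never need to be stored in full.

## VI. On the Reasonable Space Conjecture

**Theorem VI.1 (Interaction space is parallel time).** *For every constructible $S\ge\log n$,*
$$\mathsf{ATIME}(S)\subseteq\mathsf{IAM}(S)\subseteq\mathsf{ATIME}(S\log S).$$

The second inclusion applies to every measure that charges at least one unit per pointer and per bullet.

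*Full Pointers.* We first settle the conjecture as formulated in [1].

**Theorem VI.2 (The λIAM is not reasonable).** *Let $\mathsf X=\log|t|$.*

1. *Let $S$ be constructible, with $S=\omega(\log n)$ and $S\le n^{o(1)}$. Some language in $\mathsf{DSPACE}(S)$ is not decided in space $O(S)$ by any program under any encoding. For encodings with bounded spines, the hypothesis $S\le n^{o(1)}$ can be dropped.*
2. *For every encoding, some language in $\mathsf L$ is not decided in space $O(\log n)$ by any program.*

The failure is limited, and far smaller than the exponential overhead of the standard encoding.

**Corollary VI.3 (Quadratic overhead).** *We have $\mathsf{DSPACE}(S)\subseteq\mathsf{IAM}(S^2)$ and $\mathsf{IAM}(S)\subseteq\mathsf{DSPACE}(S\log S)$. For encodings with bounded spines the factor $\log S$ disappears. Both for $\mathsf X=1$ and for $\mathsf X=\log|t|$, the λIAM decides exactly $\mathsf{PSPACE}$ in polynomial space, and exactly $\mathsf{DSPACE}(\log^{O(1)}n)$ in polylogarithmic space.*

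*Cheap Pointers.* One may hope to save the conjecture by using shorter addresses, as [4] does for Krivine's machine and as Lemma III.3 permits. The question then turns into a classical one.

**Corollary VI.4 (The unit-cost conjecture).**

1. *If $\mathsf L=\mathsf{ALOGTIME}$, then for every constructible $S$, unit space $O(S)$ under the encoding of Section IV decides exactly $\mathsf{DSPACE}(S)$.*
2. *If $\mathsf L\subseteq\mathsf{IAM}(\log n)$, then every language in $\mathsf L$ has formulas of depth $O(\log n\log\log n)$.*
3. *For rational $\gamma\ge1$, we have $\mathsf{DSPACE}(S)\subseteq\mathsf{IAM}(S^\gamma\log^{O(1)}S)$ if and only if $\mathsf{DSPACE}(S)\subseteq\mathsf{ATIME}(S^\gamma\log^{O(1)}S)$.*

The depth bound known for $\mathsf L$ is $O(\log^2n)$ [7]. Cook and Mertz [11] derive from the Karchmer–Raz–Wigderson conjecture a language in $\mathsf L$ that needs depth $(\log n)^{2-o(1)}$. Under that conjecture, the exponent $2$ in Corollary VI.3 is optimal.

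*Reversibility and Alternation in Related Works.* Reversibility alone costs no space, by Lange, McKenzie, and Tapp [20]. The λIAM obeys a stricter discipline: it can erase a pointer only after rebuilding the log in which that pointer was created. Gaboardi, Marion, and Ronchi Della Rocca [16] use alternation and Boolean conditionals to capture $\mathsf{PSPACE}$ in a typed extension of the λ-calculus. Section IV uses the same device in the pure calculus, with linear overhead on the λIAM.

## VII. Conclusions

The space of the λIAM behaves like the depth of a circuit. It is not a reasonable cost model in the measure of [1], under any encoding, but it is polynomially related to the space of Turing machines.

The factor $\log S$ in Theorem VI.1 pays for naming pebbles, and for following pointers through the input term. We leave open whether it can be removed for encodings with bounded spines. If it can, the unit-cost conjecture for those encodings is equivalent to $\mathsf L=\mathsf{ALOGTIME}$.

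## Appendix A. Proofs from Section III

The logged position $l_v$ consists of one pointer and of the $l_a$ for the copies $a>u_v$ in the scope of $v-1$. Each such $a$ has $s_a\ge u_v$. By induction on $v$,
$$B_v\subseteq(u_v,v],\qquad Y(B_v)\subseteq\{0,s_v\}\cup[u_v,v].\tag{1}$$
The intervals $(s_a,a]$ along a scope are disjoint. Hence no index occurs twice in a log, $P_v\subseteq[1,v]$, and
$$P_{v-1}\cup\{v\}=P_{u_v}\sqcup B_v,\qquad P_v=P_{s_v}\sqcup B_v.\tag{2}$$
In particular, $\Pi_v$ is well defined, and its sets are contained in $[1,v]$.

**Proof of Proposition III.1.** By induction on $v$, we construct for *every* tape $T$ a run $J_v$
$$\text{from }\ (\downarrow,\ \text{head of }c(v-1),\ L_{v-1},\ T)\quad\text{to }\ (\downarrow,\ \text{root of }c(v),\ L_v,\ T).$$
Along $J_v$, the set of indices of the pointers outside $T$ follows $\Pi_v$.

Write $s=s_v$ and $u=u_v$. The first transition leads to $(\uparrow,\ \text{binder},\ L_u,\ l_v\cdot T)$. Let $F$ be the function part of the application whose argument is $c(v)$. We claim that there is a run
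$$\text{from }\ (\downarrow,\ F,\ L_s,\ l_v\cdot T)\quad\text{to }\ (\downarrow,\ \text{binder},\ L_u,\ l_v\cdot T).$$

If the binder is matched, the spine between $F$ and the binder is balanced, and it suffices to descend it.

Otherwise, descend to the head of $c(s)$. Then, for $a=s+1,\dots,u$, perform $J_a$ and descend the spine of $c(a)$, stopping at the binder when $a=u$. On top of $l_v\cdot T$, the tape carries one bullet for each stack entry above $(s,j_v)$, besides those of matched applications. The entry $(s,j_v)$ is popped exactly by the binder. So every earlier abstraction finds a bullet, and none is left at the binder. This proves the claim.

Reverse this run and enter the argument $c(v)$. The log becomes $l_v\cdot L_s=L_v$, which completes $J_v$. By (1), $B_v$ is disjoint from the sets of $\Pi_a$ for $a\le u$, so the indices follow $\Pi_v$ without repetitions.

From the initial state, the machine therefore descends the spine of $c(0)$, performs $J_1$, descends the spine of $c(1)$, and so on, with one bullet per stack entry. It stops exactly when a parameter finds the stack empty. This gives the equivalence and points 2 and 3.

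For point 1, the first step of $\Pi_v$ adds $v$ to $P_{v-1}$. Every other step is an earlier step, reversed, with a disjoint set added. ∎

**Proof of Lemma III.2.** In any trail, the predecessor of $a$ is the last $a'<a$ with $m(a')\le m(a)$. So $A(a)$ is an initial segment of every trail containing $a$. Two copies $a<a''$ with the same predecessor have different values of $m$, since otherwise $a$ would be a later candidate for the predecessor of $a''$. Point 1 follows by induction on the length of names. Point 2 is immediate from the definition.

For point 3, the entry at height $\ell$ was pushed by the last $a<v$ with $m(a)<\ell$, and this $a$ belongs to $A(v-1)$.

Suppose that $s=s_v<u=u_v$, and let $\ell$ be the height of the entry $(s,j_v)$. Then $m(s)<\ell$ and $m(u)<\ell$, while $m(y)\ge\ell$ for $s<y<u$. Consequently,
$$s\in A(y)\ \text{ for }s\le y<u,\qquad A(u)\setminus\{u\}\subseteq A(s).\tag{3}$$

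Call a set *closed* if it contains the trails of its elements. For point 4, we prove by induction on $v$ that $Y(X)$ is closed and contains $v-1$, for every set $X$ of $\Pi_v$. There are three cases.

- *$X=P_{v-1}$.* This set is empty or is the last set of $\Pi_{v-1}$. It contains $v-1$ unless $v=1$.
- *$X=X_1:=P_{v-1}\cup\{v\}$.* We have $u\in P_{v-1}\cup\{0\}$. Either $s=u$, or $s\in A(u-1)$ with $u-1\in Y(P_{v-1})$. So the only new element of $Y$ is $v$, and $A(v)\subseteq A(v-1)\cup\{v\}$.
- *$X=X'\cup B_v$, with $X'$ in $\Pi_a$ and $s<a\le u$.* The set $Y(X')$ is closed and contains $a-1$, so it contains $A(s)$ by (3). By (1), it remains to treat $y\in Y(B_v)$ with $y\ge u$. Take $a'\in A(y)$, so that $a'\in Y(X_1)$.
  - If $a'\ge u$, then $a'\in Y(B_v)$, by (2) and because $Y(P_u)\subseteq[0,u]$ and $u\in Y(B_v)$.
  - If $a'<u$, then $a'\in A(u)$, hence $a'\in A(s)$ by (3).

  Finally, $v-1\in Y(B_v)$. ∎

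**Proof of Lemma III.3.** A state of the run lies on the spine of some copy $a$, inside nested runs $J_{v_1},\dots,J_{v_r}$ with $v_1<\dots<v_r$, each traversed forwards or backwards. Its set of indices $X$ contains $P_a$ and the $v_i$. Its tape consists of blocks of bullets separated by $l_{v_1},\dots,l_{v_r}$.

At most $\sigma$ bullets come from the current spine. Every other bullet stands for an entry that is on the stack when $a$, or one of the $v_i$, is reached. By points 3 and 4 of Lemma III.2, this entry was pushed by a copy in $Y(X)$.

The entries of the block just above $l_{v_i}$ are popped by copy $u_{v_i}<v_i$ at the latest, so they do not occur in any deeper block. The entries are therefore distinct, and there are at most $\sigma(4k(t)+1)$ of them.

Store the current node as a path from the root, and each pointer as the path from the binder to the occurrence. A path entering $i$ arguments has length at most $\sigma(i+1)$ and comes with a log of $i$ entries. The total length is thus $O(\sigma(k(t)+1))$. Transitions cut and concatenate these paths. ∎

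## Appendix B. Proofs from Section IV

**Proof of Theorem IV.1.** We may assume that $M$ reads its input only at the end of a branch: it guesses each answer and checks the guess on a separate universal branch. Represent each tape by two lists with end markers. An input query walks down $I_1$ along the binary digits of the index. This gives a list machine whose branches have $O(\tau)$ instructions. We analyze the head machine on $t_M\,\overline w$.

*Recursive calls.* Let $F_0$ be $G$, and let $F_{i+1}$ be the box $\lambda x.f(f\,x)$ with $f$ denoting $F_i$. Suppose that $F_i$ is entered with an entry $\kappa$ on top of the stack. Then $G$ is entered, the next $2^i-1$ nested lookups of $r$ lead to $G$ again, and the following one leads to $\kappa$.

This holds by induction on $i$, because $F_{i+1}$ enters $F_i$ first with the argument $f\,x$ and then with the argument $x$. The number $n_i$ of copies visited by these lookups satisfies $n_{i+1}\le2n_i+O(1)$, so $n_i=O(2^i)$.

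Round $i$ of $\omega\,\omega\,G$ enters $F_i$ with $\kappa=y\,y\,(\lambda x.f(f\,x))$. From $\kappa$, round $i+1$ is reached through $O(i+1)$ copies. So the $O(\tau)$ calls along one branch visit $O(\tau)$ copies in total. Each call then reaches $D_e$ in $O(1)$ copies, having consumed its arguments and nothing else.

*Registers.* To evaluate a Boolean register, the head machine goes backwards through the instructions of the branch, keeping the pending projections on its stack. It visits $O(1)$ copies per instruction, and $O(1)$ copies per projection applied to the input. It thus reaches the correct constant after $O(\tau)$ copies.

*Tests.* A copy $s$ *opens a test* if its box is the term $D_e$ of a conditional, a disjunction, or a conjunction, or is one of the subterms $r\,\hat e''\,\vec z\ \mathsf{tt}\ \mathsf{ff}$. The entries $(s,1)$ and $(s,2)$ are its *alternatives*.

By induction on the computation tree, the machine then reaches a copy $u$ of $\mathsf{tt}$ or $\mathsf{ff}$ that pops exactly these two entries. This constant is the value of the register or of the subcomputation. The same induction shows that the final result is correct, and that

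> $(*)$ whenever a test is opened, the stack contains only alternatives.

The *test* is the interval $(s,u]$. The copy $v=u+1$ *closes* it, and has $s_v=s$, $u_v=u$, and $B_v=\{v\}$. Tests are nested or disjoint, and distinct tests have distinct last copies. A copy that closes no test is *ordinary*.

Write $y\sqsubseteq v$ if every test containing $y$ contains $v$, and put $U(v)=\{y:y\sqsubseteq v\}$. We prove the following by induction on $v$.

- (a) $P_v\subseteq U(v)$.
- (b) If $v$ is ordinary, every set of $\Pi_v$ is contained in $U(v)$.
- (c) Every set of $\Pi_v$ is contained in $U(y)$ for some $y\sqsupseteq v$.

Let $v$ be ordinary, with $s=s_v$ and $u=u_v$. We first show that every $a\in(s,u]$ is ordinary. If such an $a$ exists, then $s<u$, and the entry $(s,j_v)$ is not an alternative. Suppose that $a$ closes a test $(s',a-1]$.

- If $s<s'$, the entry is on the stack when $s'$ is reached, contradicting $(*)$.
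- If $s'\le s$, the entry lies above the alternatives of $s'$. It is then popped before copy $a-1$, contradicting $a\le u$.

Hence $a\sqsubseteq u$ for all $a\in[s,u]$. We also have $u\sqsubseteq v-1$, by (a) for $v-1$, and $v-1\sqsubseteq v$. So the sets of the $\Pi_a$ with $s<a\le u$ lie in $U(v)$, by (b), and so does $B_v\subseteq P_{v-1}\cup\{v\}$. This proves (a), (b), and (c) for $v$.

Now let $v$ close the test $(s,u]$. Then $s$ and $v$ belong to the same tests, so $P_v=P_s\cup\{v\}\subseteq U(v)$. Each set of $\Pi_v$ is contained in $X\cup\{v\}$, for a set $X$ of some $\Pi_a$ with $s<a\le u$. Since $v\sqsubseteq a$, property (c) for $a$ gives (c) for $v$.

*Counting.* The set $U(y)$ is obtained by skipping all the tests that do not contain $y$. At a disjunction or a conjunction, both subcomputations are tests, so at most one of them is entered. Thus $U(y)$ consists of the copies spent along one branch of the list machine, together with at most one evaluation of a register. It has $O(\tau)$ elements.

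By (c) and Proposition III.1, the run uses $O(\tau)$ pointers. By Lemma III.3, it uses $O(\tau)$ bullets. ∎

## Appendix C. Proofs from Section V

**Proof of Lemma V.1.** The *origin chain* of a copy $a$ is the sequence $0=a_0<\dots<a_r=a$ with $a_{i-1}=o(a_i)$. It has three properties.

1. *The copies $a_1,\dots,a_r$ belong to $P_a$.* Indeed, $v\in P_v$, and $P_{o(v)}\subseteq P_v$ by (2).
2. *The chain contains the scope of $a$.* This follows by induction, since $s_v$ is either $o(v)$ or a member of the scope of $o(v)$.
3. *Its boxes are distinct.* Indeed, $c(v)$ follows $c(o(v))$ in the preorder of the syntax tree. Either it is a proper subterm of $c(o(v))$, or it is the argument of an application whose function part contains the head of $c(o(v))$.

Consider a deduction whose premises are records $R(a_1),\dots,R(a_r)$, and put $a_0=0$. We show by induction that $o(a_i)=a_{i-1}$ and $C_i=c(a_i)$, and that $\nu_i=\nu(a_i)$ when $m_i\ge0$. The first equality follows from $\beta_i=\nu_{i-1}$ and the injectivity of names. The second follows from the first. The third is point 2 of Lemma III.2.

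The $a_i$ therefore form the origin chain of $a_r$. If $m_r<0$, then $a_r=N$, and the conclusion is the result.

Otherwise put $v=a_r+1$, so that $h(v)=m_r+q(C_r)$. If the binder of the head is matched, the conclusion is $R(v)$ by definition. If it is parameter $\pi$, properties 2 and 3 show that exactly one $C_i$ carries it, and that $a_i=u_v$. The entry bound to it has height $\ell=h(u_v)-\pi+1$. Since $\alpha_i=\nu(u_v-1)$, points 1 and 3 of Lemma III.2 give $\beta=\nu(s_v)$ and $\ell-\mu=j_v$. The conclusion is again $R(v)$.

Conversely, the records along the origin chain of $v-1$, or of $N$, form a deduction. Property 1 locates its premises. ∎

**Proof of Theorem V.2.** *Point 1.* Refuter accepts the true tuples and disputes the false ones. The disputed claim is then always false, so by Lemma V.1 it has no deduction from accepted tuples.

*Point 2.* Write $k=k(t)$, $b=b(t)$, and $\Pi=X_0,\dots,X_H$. Treat the claim about the result as the record of an additional copy $N+1$. For an interval $I$, put $Q(I)=\bigcap_{i\in I}X_i$.

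Prover maintains an interval $I$ and an endpoint $e$ of $I$. If $R(v)$ is the disputed claim, the invariant is:

- $P_{v-1}\subseteq X_e$;
- the record of every $a\in Q(I)$ with $a<v$ has been accepted.

Initially $I=[0,H]$, $e=H$, and $v=N+1$. The invariant holds because $X_0=\emptyset$ and $X_H=P_N$.

While $I\ne\{e\}$, Prover removes from $I$ the endpoint opposite to $e$. Let $e'$ be the endpoint that replaces it. The set $Q(I)$ gains at most one element $a$, the one on which $X_{e'}$ differs from the removed set. In that case $P_{a-1}\subseteq X_{e'}$, by Proposition III.1.

If there is such an $a$ and $a<v$, Prover offers $R(a)$. If Refuter disputes it, Prover replaces $v$ by $a$ and $e$ by $e'$. The invariant is preserved in every case.

When $I=\{e\}$, we have $P_{v-1}\subseteq Q(I)$, and all elements of $P_{v-1}$ are smaller than $v$. Their records have been accepted, so Prover wins by Lemma V.1.

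It remains to count bits. Since $Q(I)$ only grows, the offered copies are distinct and all belong to the final set $X_e$. There are thus at most $k$ offers. The names in these offers belong to copies in $Y(X_e)$. By Lemma III.2, so do their prefixes, and the table has at most $4k+1$ lines.

All heights, argument numbers, and parameter numbers are at most $b$. The final deduction has at most $k$ premises. The play therefore consists of $O(k+1)$ integers of size $O(k+b+1)$, which gives the stated budget.

*Point 3.* An alternating machine writes down the play in time $O(g)$, and then selects universally one condition of the final deduction.

Conditions on names and integers depend only on the play. They can be checked in space $O(\log g)$ by following the links of the table, hence in alternating time $O(g)$.

Each remaining condition concerns at most two of the boxes $C_i$. The machine guesses these boxes, and checks universally either the condition or one of the guesses. To check a guess for $C_i$, it bisects the sequence $C_0,\dots,C_i$: it guesses the middle box and chooses a half universally. After $O(\log g)$ rounds of $O(\log n)$ bits, a single operation $\mathrm{op}_j$ remains to be checked. The total time is $O(g+\log g\cdot\log n)$.

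A deterministic machine searches the game tree in space $O(g)$, and computes the $C_i$ directly. It keeps an absolute constant number of node identifiers. The program is stored in its finite control. Identifiers and syntax queries therefore take $c\log n+O(1)$ bits, with $c$ depending only on the encoding. ∎

## Appendix D. Proofs from Section VI

**Proof of Theorem VI.1.** The first inclusion is Theorem IV.1. For the second, $k(t)$ and $b(t)$ are $O(S)$. Apply Theorem V.2 with a budget $g=O(S\log S)$, and note that $\log g\cdot\log n=O(S\log S)$. ∎

**Proof of Theorem VI.2.** Suppose that a program decides a language in space $O(S)$, with $\mathsf X=\log|t|\ge\log n$. Then $k(t)=O(S/\log n)$ and $b(t)=O(S)$.

Decide the games for both possible results with budgets $g=2,3,\dots$, until Prover wins one of them. By Theorem V.2, this decides the language with
$$c\log n+O\!\left(\frac{S\log S}{\log n}\right)$$
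bits of work space.

Under the hypotheses of point 1 this is $o(S)$. The space hierarchy theorem provides a language in $\mathsf{DSPACE}(S)$ that cannot be decided in space $o(S)$. If spines are bounded, Lemma III.3 gives instead a direct simulation in space $O(\log n+S/\log n)$, which is $o(S)$ for every $S=\omega(\log n)$.

For $S=\log n$, the bound is $c\log n+O(\log\log n)$, and $c$ does not depend on the program. The usual diagonalization provides a language in $\mathsf L$ that no machine with one binary work tape decides within $(c+1)\log n$ cells on all long inputs. This proves point 2. ∎

**Proof of Corollary VI.3.** Combine Theorem VI.1 with $\mathsf{ATIME}(S)\subseteq\mathsf{DSPACE}(S)\subseteq\mathsf{ATIME}(S^2)$. For bounded spines, use the direct simulation given by Lemma III.3. The two measures differ by a factor $O(\log n)$, which affects neither polynomial nor polylogarithmic space. ∎

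**Proof of Corollary VI.4.** For point 1, take a language in $\mathsf{DSPACE}(S)$ and pad its words to length $2^{O(S)}$. The padded language is in $\mathsf L$, hence in $\mathsf{ALOGTIME}$ by hypothesis. A query to the padded word, made once at the end of each branch, can be answered in alternating time $O(S)$. So the original language is in $\mathsf{ATIME}(S)$, and Theorem IV.1 applies. The converse inclusion follows from Lemma III.3.

Points 2 and 3 follow directly from Theorem VI.1. ∎
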